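# Regularity of the finite marginals of SRB measures of coupled Arnold cat map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a $d$-dimensional lattice of Arnold cat maps with a weak analytic coupling. Bonetto, Kupiainen and Lebowitz proved that, for a nondegenerate coupling, the one-site marginal of the SRB measure is absolutely continuous. Under the same hypothesis we show that its density has a fractional derivative in $L^1$, uniformly in the volume. We extend this to all finite sets of sites, under an algebraic condition which holds for explicit and for generic nearest neighbour couplings. For explicit exponentially decaying couplings, and for a residual set of couplings, we prove that every finite marginal of the infinite system has a $C^\infty$ density.

*Keywords:* coupled map lattices, SRB measure, projected measure, smooth densities.

## 1. Introduction

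Deterministic models of nonequilibrium steady states are described by Sinai–Ruelle–Bowen (SRB) measures, which are usually singular. A measurement, however, involves only a few degrees of freedom. One expects their joint distribution to have a density. One may also hope that this density becomes smooth when the number of unobserved degrees of freedom is infinite.

Bonetto, Kupiainen and Lebowitz [BKL] confirmed the first expectation for one site of a lattice of weakly coupled cat maps. They proved that the one-site marginal has an $L^1$ density unless the unstable manifolds are products of curves. The SRB state of such lattices is constructed in [BK], [JP], [BKL], and its analytic dependence on the coupling is proved in [BFG]. For perturbed billiards, [BCKL] and [CK] obtain continuous densities for projections that are transverse to the unstable manifolds. No such transversality is available on the lattice. We know of no result for these lattices on the joint distribution of several sites, or on regularity beyond $L^1$.

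In this paper we treat every finite set of sites and obtain quantitative regularity. We then show that the infinite volume limit makes all finite marginals $C^\infty$, for explicit couplings and for generic ones. Examples show that neither the multi-site statement nor smoothness follows from the hypothesis of [BKL].

Several ideas are borrowed. Propagating a rank condition by analyticity along dense unstable manifolds is the idea of [BKL]. Fractional regularity of the image of a smooth measure under an analytic map goes back to Ricci and Stein [RS]; see also [CNSW, §7] and [GHS]. That higher derivatives of large rank improve regularity is familiar from Weyl differencing [Bi], sublevel set estimates [CCW] and Malliavin calculus [HMP]. Our weights are decay functions in the sense of [JL]. The main new step, in Section 7, is that at *every* critical point of the projection, infinitely many distant sites act nonlinearly and almost independently.

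## 2. Definitions and results

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$ and give $\mathcal T=\mathbb T^{\mathbb Z^d}$ the product topology. Let $A\in GL_2(\mathbb Z)$ satisfy $Ae^+=\lambda e^+$ and $Ae^-=\lambda_-e^-$, where $\lambda>1$ and $|\lambda_-|=1/\lambda$. We write $v=v^+e^++v^-e^-$ for vectors and $k^\pm=k\cdot e^\pm$ for covectors. The dynamics is
$$(\mathcal A\Psi)_i=A\Psi_i+F_i(\Psi),\qquad F_i(\Psi)=f(\tau_i\Psi),\qquad(\tau_i\Psi)_j=\Psi_{i+j}.\tag{2.1}$$

Fix $\alpha>0$ and $\beta\ge0$. The coupling $f:\mathcal T\to\mathbb R^2$ belongs to the Banach space $\mathcal B$ of Fourier series
$$f(\Psi)=\sum_m\hat f(m)e^{2\pi i\,m\cdot\Psi},\qquad\|f\|=\sum_m|\hat f(m)|\,e^{\alpha|m|+\beta\,{\rm rad}\,m}<\infty .$$
Here $m:\mathbb Z^d\to\mathbb Z^2$ has finite support, $|m|=\sum_j|m_j|$, and ${\rm rad}\,m$ is the largest Euclidean norm of a site in the support. Couplings of finite range are dense in $\mathcal B$.

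The couplings of [BKL] satisfy $|\hat f(m)|\le\|f\|_\infty\exp(-c\sum_je^{c|j|}|m_j|)$ for some $c>0$, by a shift of contours. Their space therefore embeds continuously in $\mathcal B$ for small $\alpha$.

We also fix
$$g(\psi)=(\sin2\pi m_1\cdot\psi,\ \sin2\pi m_2\cdot\psi),$$
where $m_1,m_2\in\mathbb Z^2\setminus\{0\}$ and $|m_1\cdot e^+|/|m_2\cdot e^+|$ is not an integer power of $\lambda$. The choice $m_2=2m_1$ is always allowed. For $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ so is $g=(\sin2\pi\psi^1,\sin2\pi\psi^2)$. Throughout, $f$ lies in
$$\mathcal U=\{f\in\mathcal B:\|f\|<\varepsilon\},$$
where $\varepsilon>0$ is small and depends only on $A,\alpha,g$.

On the set $\mathcal T_N$ of $N$-periodic configurations, $\mathcal A$ is a transitive Anosov diffeomorphism. Let $\mu_N$ be its SRB measure, and let $\mu_\infty$ be any weak limit point of the $\mu_N$. (For the couplings of [BKL] the limit exists, by their Theorem 1.) For a finite set $\Lambda\subset\mathbb Z^d$, let $P_\Lambda$ be the projection on $\mathbb T^\Lambda$ and let $\mu_{N,\Lambda}$ be the corresponding marginal. The unstable space $E^u(\Psi)$ is constructed in Section 3.

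**Definition.** The coupling is *$\Lambda$-nondegenerate* if $P_\Lambda E^u(\Psi)=\mathbb R^{2\Lambda}$ for at least one $\Psi$.

For $\Lambda=\{0\}$ this is the nondegeneracy condition of [BKL]; see the end of Section 3.

**Theorem 1.** *Let $f\in\mathcal U$ be $\Lambda$-nondegenerate. There are $s>0$, $C'$ and $N_0$ such that, for $N_0\le N\le\infty$, the measure $\mu_{N,\Lambda}$ has a density $\rho_N$ and*
$$\|\rho_N(\cdot+y)-\rho_N\|_{L^1}\le C'|y|^s.\tag{2.2}$$
*The $\rho_N$ are bounded in $L^p$ for $p<1+s/(2|\Lambda|)$. The same conclusions hold for a fixed finite $N$ if the restriction of $\mathcal A$ to $\mathcal T_N$ is $\Lambda$-nondegenerate.*

Nondegeneracy can be tested for all $\Lambda$ at once. Let $\Psi^*=(\psi^*)_{j\in\mathbb Z^d}$ be the homogeneous fixed point near $0$. For $f$ of finite range put
$$\hat A(\zeta)=A+\sum_j\partial_jf(\Psi^*)\,\zeta^j,\qquad\mathfrak d=({\rm tr}\,\hat A)^2-4\det\hat A,\qquad\zeta\in(\mathbb C^*)^d .$$

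**Theorem 2.** *Let $f\in\mathcal U$ have finite range. If $\mathfrak d$ is not the square of a complex Laurent polynomial, then $f$ is $\Lambda$-nondegenerate for every finite $\Lambda$. This condition holds:*

*(a) for the diffusive coupling $f=g_0(\Psi_0)+\sum_{|j|=1}(g_1(\Psi_j)-g_1(\Psi_0))$, whenever the commutator of $A+Dg_0(\psi^*)$ and $Dg_1(\psi^*)$ is invertible;*

*(b) on an open dense subset of the couplings in $\mathcal U$ of any given range $R\ge1$.*

For example, (a) applies to $g_0=0$ and $g_1(\psi)=\eta(\sin2\pi\psi^1,0)$, for every $A$ and all small $\eta\ne0$.

Our main result concerns smoothness. Fix $\gamma>d$ and let $W(j)=e^{-\beta|j|}(1+|j|)^{-\gamma}$.

**Theorem 3.** *For every $f_0\in\mathcal U$ of finite range there is $\eta_0>0$ with the following property. Let*
$$f(\Psi)=f_0(\Psi)+\sum_jJ(j)\,g(\Psi_j),\qquad|J|\le\eta_0W,\tag{2.3}$$
*and suppose that*
$$\limsup_{|j|\to\infty}\frac1{W(j)}\Big|\sum_{i\in\Lambda}J(j-i)c_i\Big|>0\quad\text{for all }c\in\mathbb R^\Lambda\setminus\{0\}.\tag{2.4}$$
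*Then $\mu_{\infty,\Lambda}$ has a $C^\infty$ density. For each $r$ the densities of $\mu_{N,\Lambda}$ are bounded in $C^r$ for $N\ge N_0(r)$.*

*For $0<|\eta|\le\eta_0$, condition (2.4) holds in the following cases:*

*(a) $J=\eta W$ and $\Lambda$ is a single site;*

*(b) $J=\eta W$, $\beta>0$, $d\ge2$, and $\Lambda$ is arbitrary;*

*(c) $J=\eta W$ on $\{n^2\mathbf e:n\ge1\}$ and $J=0$ elsewhere, where $\mathbf e$ is a unit lattice vector, and $d,\beta,\Lambda$ are arbitrary.*

Thus an arbitrarily weak tail, added to any small coupling of finite range, makes all marginals smooth.

**Theorem 4.** *For each $\Lambda$ and $r$, the couplings for which $\mu_{\infty,\Lambda}$ has a $C^r$ density contain an open dense subset of $\mathcal U$. For a residual set of $f\in\mathcal U$, all finite marginals have $C^\infty$ densities.*

Some hypothesis beyond that of [BKL] is needed for these improvements, and the exponent in Theorem 1 cannot be uniform.

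**Proposition 1.** *For every $p>1$ there are arbitrarily small $\{0\}$-nondegenerate couplings of finite range such that, for all $2\le N\le\infty$, the one-site density is not in $L^p$ and a two-site marginal is singular.*

**Remark.** The tails in (2.3) decay exponentially if $\beta>0$. They lie outside the smaller space of [BKL], where the decay is doubly exponential. We do not know whether generic nearest neighbour couplings have $C^\infty$ marginals.

## 3. The unstable manifolds

Constants $C$ depend only on $A,\alpha,g$. Constants $C'$ may depend on the other fixed data, but not on $N$. We put $\theta=\lambda^{-1/2}$.

There is $a=a(\alpha,A)>0$ such that, for $|{\rm Im}\,\Psi|_\infty\le2a$, $f$ is holomorphic and
$$|f|\le C\varepsilon,\quad|\partial_jf|\le b(j),\quad|\partial_j\partial_lf|\le b_2(j,l),\qquad\sum_je^{\beta|j|}b(j)+\sum_{j,l}b_2(j,l)\le C\varepsilon.\tag{3.1}$$
Solving $x=A^{-1}(y-F(x))$ by contraction shows that $\mathcal A$ is a homeomorphism whose inverse depends continuously on $f$.

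Fix $\Psi$ and write $x_t=\mathcal A^t\Psi$ for $t\le0$. For bounded $\xi:\mathbb Z^d\to\mathbb R$ consider
$$u_{t+1}=Au_t+F(x_t+u_t)-F(x_t)\quad(t<0),\qquad u_0^+=\xi.\tag{3.2}$$

**Proposition 2.** *Equation (3.2) has a unique bounded real solution. It extends holomorphically to $|{\rm Im}\,\xi|_\infty<a$. Each $u_t(i)$ is continuous in $(f,\Psi,\xi)$, for the product topology on bounded sets of $\xi$. The difference $z_t=u_t-\lambda^t\xi e^+$ is bounded by $C\varepsilon$.*

*Let $\Gamma=\sum_{n\ge1}(C_1b)^{*n}$ with a suitable $C_1=C_1(A)$, so that $\sum\Gamma\le C\varepsilon$. Then $v^j=\partial_{\xi_j}u$ satisfies*
$$|v^j_t(i)|\le\theta^{|t|}(\delta_0+\Gamma)(j-i).\tag{3.3}$$
*If $\xi=s\delta_j$ with $s$ real, then uniformly in $s$*
$$|z_t(i)|\le C\,\Gamma(j-i).\tag{3.4}$$

**Proof.** Define
$$(\mathcal Gw)^+_t=-\sum_{t\le n<0}\lambda^{t-n-1}w_n^+,\qquad(\mathcal Gw)_t^-=\sum_{n<t}\lambda_-^{t-n-1}w_n^- .$$
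This operator acts site by site. It is bounded for both norms $\sup_t|w_t|$ and $\sup_t\theta^{-|t|}|w_t|$. For bounded sequences, (3.2) is equivalent to
$$z=\mathcal G\big[F(x_t+\lambda^t\xi e^++z_t)-F(x_t)\big].$$
By (3.1) the right side is bounded by $C\varepsilon$ and is a contraction in the sup norm. This holds on all bounded real $z$ if $\xi$ is real, and on complex $|z|\le a$ if $|{\rm Im}\,\xi|_\infty<a$. The iterates converge uniformly, which gives holomorphy and continuity.

Differentiation gives $v^j=\lambda^te^+\delta_j+\mathcal G[DF\,v^j]$, and the Neumann series gives (3.3). For $\xi=s\delta_j$, periodicity of $F$ in the $j$-th variable gives
$$|F_i(x_t+u_t)-F_i(x_t)|\le Cb(j-i)+\sum_lb(l-i)|z_t(l)|.$$
Iterating this bound gives (3.4). ∎

Put $\varphi_\xi\Psi=\Psi+u_0$. The past orbit of this point is $x_t+u_t$. By uniqueness,
$$\varphi_\xi\varphi_{\xi'}=\varphi_{\xi+\xi'},\qquad\mathcal A\varphi_\xi\Psi=\varphi_{\tilde\xi}\mathcal A\Psi,\qquad\tilde\xi=\lambda\xi+F^+(\Psi+u_0)-F^+(\Psi).\tag{3.5}$$
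The orbits of $\varphi$ are the unstable manifolds. Their tangent spaces are $E^u(\Psi)=\{\sum_j\xi_jv_0^j:\xi\text{ bounded}\}$, with $v_0^j$ evaluated at the origin. They are $D\mathcal A$-invariant, and $(v_0^j)^+=\delta_j$.

**Lemma 1.** *For every $\Psi$, the points $\varphi_\xi\Psi$ with $\xi$ finitely supported are dense in $\mathcal T$.*

**Proof.** We use the usual conjugacy. For $y\in\mathcal T$, contraction gives a unique bounded solution $(w_t)_{t\in\mathbb Z}$ of $w_{t+1}=Aw_t+F(A^ty+w_t)$. The map $X(y)=y+w_0$ is continuous and $\mathcal A^tX(y)=A^ty+w_t$. It is onto: given an orbit $x_t$, take the bounded solution of $w_{t+1}=Aw_t+F(x_t)$ and put $y=x_0-w_0$.

Let $\Psi=X(y)$ and let $\xi'$ be finitely supported. The past orbits of $X(y+\xi'e^+)$ and $\Psi$ differ by a bounded solution of the recursion in (3.2). Hence $X(y+\xi'e^+)=\varphi_\xi\Psi$ for a bounded $\xi$. These points are dense, because the line $\mathbb Re^+$ is dense in $\mathbb T$. By continuity we may truncate $\xi$. ∎

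The coupling fails to be $\{0\}$-nondegenerate exactly when $v_0^j(0)\equiv0$ for all $j\ne0$. By translation invariance, this says that $u_0(i)$ depends on $\xi$ only through $\xi_i$. In other words, every unstable manifold is a product of curves, which is degeneracy in the sense of [BKL].

## 4. Decomposition of the SRB measure

Let $N<\infty$, $\Omega_N=(\mathbb Z/N\mathbb Z)^d$ and $\Psi\in\mathcal T_N$. The points $\varphi_\xi\Psi$ with periodic $\xi\in\mathbb R^{\Omega_N}$ form the unstable manifold of $\Psi$ in $\mathcal T_N$. We give it the volume $d\xi$. Estimates (3.1) and (3.3) hold on $\Omega_N$ with $b,b_2,\Gamma$ replaced by their periodizations, which have the same sums.

By (3.5), the derivative of $\mathcal A$ in these coordinates is $L_\Psi(\xi)=\lambda+DF^+(\Psi+u_0)\,\partial_\xi u_0$. Its distance from $\lambda$ in the $\ell^\infty$ operator norm is at most $C\varepsilon$. Put $\ell_\Psi={\rm tr}\log(L_\Psi/\lambda)$ and
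$$\omega_N(\Psi,\xi)=\sum_{t<0}\big[\ell_{x_t}(0)-\ell_{x_t}(u_t^+)\big].$$

**Lemma 2.** *For $|{\rm Im}\,\xi|_\infty<a/2$, the function $\omega_N$ is holomorphic and $|\omega_N|\le C\sum_{j\in\Omega_N}|\xi_j|$.*

**Proof.** The second derivatives $v^{jl}=\partial_{\xi_j}\partial_{\xi_l}u$ solve $v^{jl}=\mathcal G[DF\,v^{jl}+D^2F(v^j,v^l)]$. With $\Gamma_0=\delta_0+\Gamma$ we have
$$\sum_{i,l}\sum_{p,q}b_2(p-i,q-i)\,\Gamma_0(j-p)\,\Gamma_0(l-q)=\Big(\sum b_2\Big)\Big(\sum\Gamma_0\Big)^2\le C .$$
Hence $\sum_{i,l}\sup_t|v_t^{jl}(i)|\le C$. The same sum then bounds
$$\partial_{\xi_j}L_{il}=D^2F_i^+(v_0^j,v_0^l)+DF_i^+v_0^{jl},$$
and gives $\sum_{i,l}|\partial_{\xi_j}L_{il}|\le C$. The entries of $L^{-1}$ are bounded, so $|\partial_{\xi_j}\ell|=|{\rm tr}(L^{-1}\partial_{\xi_j}L)|\le C$.

Finally, $|{\rm Im}\,u_t^+|_\infty<a$, and $\sum_i|u_t(i)|\le C\theta^{|t|}\sum_j|\xi_j|$ by (3.3). Summing over $t$ proves the lemma. ∎

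We use the classical description of an SRB measure [LY, §6.1]. Its conditional densities on unstable plaques have ratios given by the product of the ratios of unstable Jacobians along the two past orbits. In our coordinates, the ratio between $\varphi_\xi\Psi$ and $\Psi$ is $e^{\omega_N(\Psi,\xi)}$. Consequently, for continuous $O$ and real $\xi$,
$$\int O\,d\mu_N=\int O(\varphi_\xi\Psi)\,e^{\omega_N(\Psi,\xi)}\,\mu_N(d\Psi).\tag{4.1}$$
Indeed, for small $\xi$ and $O$ supported inside a foliation box, this is translation invariance of $d\xi$ on each plaque. A partition of unity and the cocycle property of $e^{\omega_N}$ give the general case.

Now fix $\Lambda$ and a finite set $K\subset\mathbb Z^d$. For $\xi\in\mathbb R^K$ define
$$\Phi_\Psi(\xi)=P_\Lambda u_0\in\mathbb R^{2\Lambda},$$
where $\xi$ is extended by zero. For large $N$, define $\Phi^N_\Psi(\xi)$ in the same way, with $\xi$ extended by zero to $\Omega_N$ and then periodically. Fix a smooth probability density $\vartheta$ supported in $B=[-1,1]^K$.

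**Proposition 3.** *For large $N$ we have $\mu_{N,\Lambda}=\int\nu^N_\Psi\,\mu_N(d\Psi)$, where $\nu_\Psi^N$ is the image of $\vartheta(\xi)e^{\omega_N(\Psi,\xi)}d\xi$ under $\xi\mapsto P_\Lambda\Psi+\Phi_\Psi^N(\xi)$. Every $\xi$-derivative of $\omega_N$ is bounded on $B$, uniformly in $N$ and $\Psi$. The family $\{\Phi_\Psi\}_{\Psi\in\mathcal T}$ is compact in $C^\infty(\mathbb R^K)$, and $\Phi_\Psi^N-\Phi_\Psi\to0$ in $C^\infty$, uniformly in $\Psi$.*

**Proof.** Average (4.1) against $\vartheta$ to get the formula. The periodic extensions of $\xi$ converge to $\xi$ in the product topology. The other claims therefore follow from Proposition 2, Lemma 2, compactness of $\mathcal T$ and Cauchy's estimates. ∎

## 5. The projected SRB measure

By Proposition 3 it suffices to study images of smooth densities under a compact family of maps.

Let $Q>0$. We call a smooth map $G:\mathbb R^K\to\mathbb R^n$ *$Q$-regular at $x$* if either $G(x)\ne0$, or there are $r\ge1$ and a subspace $V\subset\mathbb R^K$ with $\dim V\ge r2^rQ$ such that
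$$D^rG(x)(y_1,\dots,y_r)\neq0\quad\text{for all }y_1,\dots,y_r\in V\setminus\{0\}.\tag{5.1}$$
This condition is open in $(G,x)$. It persists if $Q$ is decreased, or if variables or components are added to $G$. The next two lemmas are proved in the Appendix.

**Lemma 3.** *Let $\mathfrak G$ be a compact subset of $C^\infty(\mathbb R^K,\mathbb R^n)$ whose elements are $Q$-regular at every point of $B$. Then there is $C'$ such that all $G$ in a neighbourhood of $\mathfrak G$ satisfy*
$$|\{x\in B:|G(x)|\le\delta\}|\le C'\delta^Q\qquad(0<\delta\le1).\tag{5.2}$$

**Lemma 4.** *Let $\nu$ be the image on $\mathbb R^D/\mathbb Z^D$ of $w\,d\xi$ under a smooth map $\Phi:\mathbb R^K\to\mathbb R^D$, where $w$ is smooth and supported in $B$.*

*(a) If $G=\det(D\Phi\,D\Phi^T)$ satisfies (5.2), then $\|\nu(\cdot+y)-\nu\|_{TV}\le C'|y|^{Q/(Q+2)}$.*

*(b) If $G=\nabla(k\cdot\Phi)$ satisfies (5.2) uniformly over unit vectors $k$, then $|\hat\nu(n)|\le C'|n|^{-Q/4}$.*

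*The constants depend only on $Q,K,D$, the constant in (5.2), and bounds for finitely many derivatives of $D\Phi$ and $w$ on $B$.*

**Proof of Theorem 1.** There is a finite $K_0$ such that the open set
$$\mathcal O=\{\Psi:\ \text{the vectors }P_\Lambda v_0^j,\ j\in K_0,\text{ span }\mathbb R^{2\Lambda}\}$$
is not empty. By Lemma 1 and compactness, there is a finite $K\supset K_0$ such that every $\Psi$ has some $\xi\in\mathbb R^K$ with $\varphi_\xi\Psi\in\mathcal O$. By (3.5), the analytic function $\Delta_\Psi=\det(D\Phi_\Psi D\Phi_\Psi^T)$ is therefore not identically zero on $\mathbb R^K$, for any $\Psi$.

At each point, $\Delta_\Psi$ is $Q$-regular for some $Q$: take for $V$ a line on which its lowest nonzero Taylor term does not vanish. By compactness, one $Q$ works on $\mathcal T\times B$. By Proposition 3 and Lemma 3, the determinants built from $\Phi^N_\Psi$ satisfy (5.2) uniformly for $N\ge N_0$. Lemma 4(a) then gives
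$$\|\mu_{N,\Lambda}(\cdot+y)-\mu_{N,\Lambda}\|_{TV}\le C'|y|^s,\qquad s=Q/(Q+2).$$
This bound passes to weak limits, so it holds for $N=\infty$.

Let $D=2|\Lambda|$, and let $\rho^{(n)}$ be the mollification of $\mu_{N,\Lambda}$ at scale $2^{-n}$. It is within $C'2^{-ns}$ of $\mu_{N,\Lambda}$ in total variation, and it is bounded by $C'2^{nD}$. So $\mu_{N,\Lambda}$ has a density, and
$$\|\rho^{(n+1)}-\rho^{(n)}\|_{L^p}\le C'2^{-n(s-D(p-1))/p}.$$
This is summable for $p<1+s/D$. For fixed $N$, repeat the proof on $\mathcal T_N$ with $K=\Omega_N$. ∎

For higher regularity we introduce the following condition.

**(R$_Q$)** For every $\Psi\in\mathcal T$ and every unit $k\in\mathbb R^{2\Lambda}$, there is a finite $K$ such that the gradient of $k\cdot\Phi_\Psi$ on $\mathbb R^K$ is $Q$-regular at $0$.

**Proposition 4.** *Condition (R$_Q$) is open in $f$. It implies $|\hat\mu_{N,\Lambda}(n)|\le C'|n|^{-Q/4}$ for $N_0\le N\le\infty$. In particular, the densities are bounded in $C^r$ if $Q>4(r+2|\Lambda|)$.*

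**Proof.** The Taylor coefficients of $k\cdot\Phi_\Psi$ are continuous in $(f,\Psi,k)$. By compactness, one $K$ serves for all $(\Psi,k)$ and all nearby $f$. By (3.5), the gradient is then $Q$-regular at every point of $\mathbb R^K$. Apply Proposition 3, Lemma 3 and Lemma 4(b), and pass to the limit for $N=\infty$. ∎

## 6. An algebraic test for nondegeneracy

**Proof of Theorem 2.** At $\Psi^*$, translation invariance gives $v_0^j(i)=\delta_{ij}e^++\chi_{j-i}e^-$, with $\chi$ summable. For $\zeta$ in the unit torus put $\chi(\zeta)=\sum_l\chi_l\zeta^l$. The complexification of $E^u(\Psi^*)$ contains the vector
$$\sum_j\zeta^jv_0^j(i)=\zeta^i\,(e^++\chi(\zeta)e^-).$$
This space is invariant, and its elements are determined by their $+$ components. Hence $e^++\chi(\zeta)e^-$ is an eigenvector of $\hat A(\zeta)$, with eigenvalue $\varrho=\hat A_{++}+\hat A_{+-}\chi$.

Suppose that a finitely supported covector $k\ne0$ annihilates $E^u(\Psi^*)$. The Laurent polynomials $k^\pm(\zeta)=\sum_ik^\pm(i)\zeta^i$ then satisfy $k^++k^-\chi=0$, and $k^-\ne0$. So $\chi$ and $\varrho$ are rational, and $\mathfrak d=(2\varrho-{\rm tr}\,\hat A)^2$ is the square of a rational function. By unique factorization it is the square of a Laurent polynomial. This proves the first claim.

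(a) Let $Y_0$ and $Y_1$ be the traceless parts of $A+Dg_0(\psi^*)$ and $Dg_1(\psi^*)$. Then $\mathfrak d=q(\sigma(\zeta))$, where
$$q(\sigma)=2\,{\rm tr}(Y_0+\sigma Y_1)^2,\qquad\sigma(\zeta)=\sum_{n=1}^d(\zeta_n+\zeta_n^{-1}-2).$$
Traceless $2\times2$ matrices satisfy ${\rm tr}\,Y_0^2\;{\rm tr}\,Y_1^2-({\rm tr}\,Y_0Y_1)^2=\det[Y_0,Y_1]$. So the hypothesis gives $q$ a simple zero $\sigma_0\in\mathbb C$. On the unit torus $\hat A$ is close to $A$, so $\mathfrak d\ne0$ there and $\sigma_0\notin[-4,0]$. Hence $\mathfrak d(\zeta_1,1,\dots,1)$ has a simple zero in $\mathbb C^*$, and $\mathfrak d$ is not a square.

(b) The squares of Laurent polynomials supported in a given box form an algebraic set, since squaring is homogeneous and has no nontrivial zero. So the tuples $(\partial_jf(\Psi^*))_{|j|\le R}$ for which $\mathfrak d$ is a square form an algebraic set. By (a) it is a proper subset, hence closed and nowhere dense. The tuple depends continuously on $f$. It can be moved in any direction by adding a trigonometric polynomial that vanishes at $\Psi^*$. ∎

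## 7. Smoothness of the marginals

By Proposition 4, the main assertion of Theorem 3 follows from the next statement.

**Proposition 5.** *The couplings of Theorem 3 satisfy (R$_Q$) for every $Q$.*

We need Sidon's inequality in the following form, which is proved in the Appendix.

**Lemma 5.** *There is $c_0=c_0(A,g)>0$ such that, for all $y_n\in\mathbb T$ and all summable $S_n\in\mathbb R^2$, the function*
$$T(s)=\sum_{n\ge0}S_n\cdot g(y_n+\lambda^{-n-1}se^+)$$
*satisfies $\sup_{\mathbb R}T-\inf_{\mathbb R}T\ge c_0\sum_n|S_n|$.*

The proof of Proposition 5 occupies 7.1–7.3.

### 7.1. The adjoint equation

Let $b_0$ be the finitely supported majorant (3.1) for $f_0$. We take $b=b_0+C|J|$ as the majorant for $f$.

Replace $W$ by the equivalent weight $e^{-\beta|j|}(1+|j|/R)^{-\gamma}$, still called $W$. It is summable and satisfies
$$W(j-i)W(i)\le W(j),\qquad W*W\le C'W.$$
For large $R$, the first inequality and (3.1) give $b_0*W\le W\sum_ib_0(i)/W(i)\le C\varepsilon W$. Now choose $\eta_0$ so small that $f\in\mathcal U$, $\sum_j e^{\beta|j|}|J(j)|\le\varepsilon$ and $|J|*W\le\varepsilon W$. Then
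$$b*W\le C\varepsilon W,\qquad\Gamma*W\le C\varepsilon W,\qquad\Gamma\le C\varepsilon W.\tag{7.1}$$

Fix $\Psi$ and a unit $k$ supported in $\Lambda$, and put $h(\xi)=k\cdot u_0$. If some $\partial_jh(0)\ne0$, the gradient is $Q$-regular at $0$ for all $Q$. So assume that $k\cdot v_0^j=0$ at $\xi=0$ for all $j$. Define
$$k_0=k,\qquad k_{n+1}=D\mathcal A(x_{-n-1})^Tk_n,\qquad S_n=J*k_n .$$

We claim that
$$|k_n(i)|+|S_n(i)|\le C'\theta^nW(i).\tag{7.2}$$
To see this, put $w_n=DF(x_{-n-1})^T\tilde k_n$ and solve
$$\tilde k_n^-=\lambda_-^nk^-+\sum_{l<n}\lambda_-^{n-1-l}w_l^-,\qquad\tilde k_n^+=-\sum_{l\ge n}\lambda^{n-1-l}w_l^+.\tag{7.3}$$
By (7.1) this is a contraction for the norm $\sup_{n,i}\theta^{-n}|\tilde k_n(i)|/W(i)$. Its solution obeys the same recursion as $k_n$. Therefore $\tilde k_0\cdot v_0^j=\tilde k_n\cdot v^j_{-n}\to0$.

Now $k-\tilde k_0$ has no $-$ component and annihilates every $v_0^j$. Since $(v_0^j)^+=\delta_j$, it vanishes. So $\tilde k_n=k_n$, which proves (7.2).

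Put
$$\kappa(i)=\sum_n|k_n(i)|,\qquad\sigma(i)=\sum_n|S_n(i)|,\qquad M=\limsup_{|j|\to\infty}\frac{\sigma(j)}{W(j)} .$$
We have $M<\infty$ by (7.2), and $M>0$ by (2.4) applied to $S_0$.

Since $|w_n|\le C|S_n|+Cb_0*|k_n|$, equation (7.3) gives $\kappa\le C(|k|+\sigma+b_0*\kappa)$. Divide by $W$ and let $|j|\to\infty$. As $b_0$ has finite support, (7.1) lets us absorb the last term, and we get
$$\limsup_{|j|\to\infty}\kappa(j)/W(j)\le CM.\tag{7.4}$$
The number $M$ may be very small. The point of what follows is that all errors are at most $C\varepsilon M$, with $C$ independent of $\Lambda$ and $k$.

### 7.2. Dependence on one distant site

Take $\xi=s\delta_j$ with $s$ real, and let $R_t=F(x_t+u_t)-F(x_t)-DF(x_t)u_t$. Then
$$k_n\cdot u_{-n}-k_{n+1}\cdot u_{-n-1}=k_n\cdot R_{-n-1}.$$
Summing over $n$ and using (2.3),
$$h(s\delta_j)=\sum_{n,l}S_n(l)\cdot R^g_{-n-1}(l)+\sum_{n,i}k_n(i)\cdot R^0_{-n-1}(i).$$
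Here $R^g_t(l)$ is the first order Taylor remainder of $g$ at $x_t(l)$, with increment $u_t(l)$. Similarly $R^0_t(i)$ is that of $f_0\circ\tau_i$ at $x_t$, with increment $u_t$.

Recall that $u_t=\lambda^tse^+\delta_j+z_t$. By (3.4) and periodicity, the following bounds hold uniformly in $t$ and $s$.

1. $R^g_t(j)$ equals $g(x_t(j)+\lambda^tse^+)$, plus an affine function of $s$, plus an error of size $C\varepsilon$.
2. For $l\ne j$, we have $|R^g_t(l)|\le C\Gamma(j-l)^2\le C\Gamma(j-l)$.
3. After its linear term $-\lambda^ts\,\partial_j(f_0\circ\tau_i)(x_t)e^+$ is removed, $R_t^0(i)$ is bounded by $C(b_0+b_0*\Gamma)(j-i)\le C\Gamma(j-i)$.
4. For fixed $i$ and large $j$, the function $f_0\circ\tau_i$ does not depend on site $j$. Then $R^0_t(i)$ is quadratic in finitely many $z_t(l)$, so it is $O(W(j)^2)$.

Collecting the affine terms into $\ell_j$, we obtain
$$h(s\delta_j)=\sum_nS_n(j)\cdot g\big(x_{-n-1}(j)+\lambda^{-n-1}se^+\big)+\ell_j(s)+E_j(s),\tag{7.5}$$
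where
$$\limsup_{|j|\to\infty}\ \sup_{s\in\mathbb R}\ |E_j(s)|/W(j)\le C\varepsilon M.\tag{7.6}$$
Indeed, item 1 contributes $C\varepsilon\sigma(j)$. By items 2 and 4, any fixed finite set of sites $l,i$ contributes $O(W(j)^2)=o(W(j))$. Outside a large finite set we have $\sigma+\kappa\le CMW$, by (7.4). So by items 2 and 3, the other sites contribute at most $CM(W*\Gamma)(j)\le C\varepsilon MW(j)$.

Put $h_j(s)=h(s\delta_j)/W(j)$. By (3.3) and (7.1),
$$|\partial_jh(\xi)|\le C'W(j)\qquad\text{for }|{\rm Im}\,\xi|_\infty<a.\tag{7.7}$$
So the $h_j$ form a normal family on the strip $|{\rm Im}\,s|<a$. Choose an infinite sequence $\mathcal J$ of sites along which
$$\sigma(j)/W(j)\to M,\qquad h_j\to h_\infty,\qquad S_n(j)/W(j)\to S_n^\infty,\qquad x_{-n-1}(j)\to y_n$$
for every $n$. By (7.2) and dominated convergence, $\sum_n|S_n^\infty|=M$.

By (7.5), the affine functions $\ell_j/W(j)$ are bounded at $s=0$ and $s=1$. We may thus assume that they converge to an affine function $\ell_\infty$. Let $T$ be the function of Lemma 5 built from $S_n^\infty$ and $y_n$. Then
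$$|h_\infty-T-\ell_\infty|\le C\varepsilon M\quad\text{on }\mathbb R .$$

If $h_\infty$ were affine, then $h_\infty-\ell_\infty$ would be bounded, hence constant. The oscillation of $T$ would then be at most $2C\varepsilon M$. This contradicts Lemma 5, because $\varepsilon$ is small and $M>0$.

So the analytic function $h_\infty$ is not affine. After discarding finitely many sites from $\mathcal J$, there are therefore $r\ge1$ and $c>0$ with
$$|h_j^{(r+1)}(0)|\ge c\qquad\text{for all }j\in\mathcal J.\tag{7.8}$$

### 7.3. Dependence on many distant sites

Given $Q$, take an integer $q\ge r2^rQ$, put $p=rq$, and let $\delta>0$ be small. Set $G_j=\partial_jh/W(j)$. Parseval's identity on polydiscs and (7.7) give
$$\sum_{\mathbf n}\Big|\frac{\partial^{\mathbf n}G_j(0)}{\mathbf n!}\Big|^2(a/2)^{2|\mathbf n|}\le C',$$
where $\mathbf n$ runs over finitely supported multi-indices.

Call a site $l\ne j$ a *partner* of $j$ if it lies in the support of some $\mathbf n$ with $|\mathbf n|=r$ and $|\partial^{\mathbf n}G_j(0)|>\delta$. By the last inequality, each $j$ has at most $n_1$ partners, with $n_1$ independent of $j$.

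Among $n$ sites of $\mathcal J$, a random subset of size $p$ contains on average at most $n_1p^2/(n-1)$ pairs consisting of a site and one of its partners. For large $n$ this is less than $1$. So some $K\subset\mathcal J$ of size $p$ contains no such pair. For $j\in K$ and $y_1,\dots,y_r\in\mathbb R^K$ we then have
$$\Big|D^rG_j(0)(y_1,\dots,y_r)-h_j^{(r+1)}(0)\,y_1(j)\cdots y_r(j)\Big|\le p^r\delta\prod_{l=1}^r|y_l|_\infty.\tag{7.9}$$

Identify $K$ with $\{1,\dots,p\}$. Let $V$ be the $q$-dimensional space of restrictions to $K$ of real polynomials of degree less than $q$. A nonzero element of $V$ has at most $q-1$ zeros. So a product of $r$ nonzero elements does not vanish identically on $K$. By compactness,
$$\max_j|y_1(j)\cdots y_r(j)|\ge c_1(r,q)\prod_l|y_l|_\infty\qquad\text{on }V^r,$$
with $c_1(r,q)>0$.

Choose $\delta<c\,c_1p^{-r}$. Then (7.8) and (7.9) give (5.1) for $(G_j)_{j\in K}$, and hence for the gradient of $h$ on $\mathbb R^K$. This proves Proposition 5. ∎

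### 7.4. Explicit and generic couplings

**End of the proof of Theorem 3.** Case (a) holds because $W(j-i)/W(j)$ is bounded below for fixed $i$. In case (c), choose $i$ with $c_i\ne0$ and take $j=i+n^2\mathbf e$. For large $n$ only one term of the sum in (2.4) survives, and it is comparable to $W(j)$.

In case (b), let $j\to\infty$ with $j/|j|\to\mathbf u$. Then
$$\frac1{W(j)}\sum_iW(j-i)c_i\to\sum_ic_ie^{\beta\mathbf u\cdot i}.$$
Choose orthonormal $\mathbf u_1,\mathbf u_2$ such that the numbers $\mathbf u_1\cdot i$, $i\in\Lambda$, are distinct. For $\mathbf u=\mathbf u_1\cos t+\mathbf u_2\sin t$, the limit is an entire function of $t$. On the imaginary axis its terms have moduli $|c_i|e^{\beta(\mathbf u_1\cdot i)\cosh|t|}$, so one term eventually dominates. The function is therefore nonzero for some real $t$. ∎

**Proof of Theorem 4.** For each $\Lambda$ and $Q$, the set of $f\in\mathcal U$ satisfying (R$_Q$) is open by Proposition 4. Couplings of finite range are dense, and the tail in case (c) has norm $O(\eta)$. So this set is also dense, by Proposition 5. Intersect over all finite $\Lambda$ and all integers $Q$. ∎

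## 8. Couplings with rough marginals

**Proof of Proposition 1.** Let $A_1$ be a perturbation of $A$ on $\mathbb T$ by a small trigonometric polynomial, with $A_1(0)=0$ and $|\det DA_1(0)|\ne1$. Let $\nu$ be its SRB measure, with Lyapunov exponents $\lambda_u>0>\lambda_s$.

The entropy of $\nu$ equals $\lambda_u$ and is at most $|\lambda_s|$. Equality would make $\nu$ the SRB measure of $A_1^{-1}$ as well. Then $\log|\det DA_1|$ would be a coboundary [Bo], which fails at the fixed point. By Young's formula [Y], $\nu$ is therefore exact dimensional, of dimension $1+\lambda_u/|\lambda_s|<2$. In particular $\nu$ is singular. Moreover there is $D<2$ such that, for small $\delta$, some union of $C'\delta^{-D}$ discs of radius $\delta$ has $\nu$-measure at least $1/2$.

Let $\mathbf e$ be a unit lattice vector. For an integer $m\ge1$ define
$$H(\Psi)_i=\Psi_i+\eta\,\big(\sin^m(2\pi\Psi^2_{i+\mathbf e}),\,0\big),$$
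where $\Psi^2$ denotes the second standard coordinate. The inverse of $H$ is obtained by changing the sign of $\eta$. The map $\mathcal A=H\circ A_1^{\otimes\mathbb Z^d}\circ H^{-1}$ has the form (2.1), with an entire coupling of finite range. This coupling is small if $A_1-A$ is small and $\eta$ is small depending on $m$. For $N\ge2$, the measure $\mu_N$ is the image under $H$ of a product of copies of $\nu$.

For $\eta\ne0$ and typical $\Psi$, the space $P_{\{0\}}E^u(\Psi)$ contains both $(1,0)$ and an unstable direction of $A_1$. These are independent, so the coupling is $\{0\}$-nondegenerate.

The function $\Psi_0-\eta(\sin^m(2\pi\Psi^2_{\mathbf e}),0)$ has the singular law $\nu$. As a map $\mathbb T\times\mathbb T\to\mathbb T$ it sends Lebesgue measure to Lebesgue measure. Hence the marginal on $\{0,\mathbf e\}$ is singular.

The one-site marginal is the law of $x+\eta(\sin^m(2\pi y^2),0)$, where $x,y$ are independent with law $\nu$. Unstable curves cross the circle $y^2=0$ transversally, so $|\sin^m(2\pi y^2)|\le\delta$ has probability at least $c\delta^{1/m}$. The marginal thus gives mass at least $c\delta^{1/m}/2$ to a set of area at most $C'\delta^{2-D}$. If its density is in $L^p$, Hölder's inequality forces $1/m\ge(2-D)(1-1/p)$. This fails for large $m$. ∎

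## Appendix. Proofs of Lemmas 3, 4 and 5

**Proof of Lemma 3.** By compactness it suffices to work in a small ball around one point $x_0$, and near one element of $\mathfrak G$. The case $G(x_0)\ne0$ is trivial. Otherwise let $q=\dim V$. We may assume that $|D^rG(x_0)(y_1,\dots,y_r)|\ge2c\prod|y_l|$ on $V^r$, and that $\|D^rG(x)-D^rG(x_0)\|\le c$ on the ball.

Let $E$ be the part of the sublevel set that lies in the ball and in a given affine plane parallel to $V$. Let $I_n$ be the measure of the set of $(x,y_1,\dots,y_n)$, $y_l\in V$, such that all $2^n$ points $x+\sum_l\epsilon_ly_l$, $\epsilon_l\in\{0,1\}$, lie in $E$. Then $I_0=|E|$, and the Cauchy–Schwarz inequality gives $I_n^2\le C'I_{n+1}$. Hence $|E|^{2^r}\le C'I_r$.

For a tuple counted by $I_r$, the $r$-fold difference of $G$ has norm at most $2^r\delta$. It equals
$$\int_{[0,1]^r}D^rG\Big(x+\sum t_ly_l\Big)(y_1,\dots,y_r)\,dt,$$
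so its norm is at least $c\prod|y_l|$. Thus some $|y_l|\le C'\delta^{1/r}$, and $I_r\le C'\delta^{q/r}$. Therefore $|E|\le C'\delta^{q/(r2^r)}\le C'\delta^Q$. Fubini's theorem completes the proof. ∎

**Proof of Lemma 4.** Use a smooth cutoff in $|G|/\delta$ to write $w=w_1+w_2$. We arrange that $\|w_1\|_{L^1}\le C'\delta^Q$, that $|G|\ge\delta/2$ on the support of $w_2$, and that the derivatives of $w_2$ of order $n$ are $O(\delta^{-n})$.

(a) Let $X_l$ be the $l$-th column of $D\Phi^T(D\Phi D\Phi^T)^{-1}$. For smooth $O$ we have $X_l\cdot\nabla(O\circ\Phi)=(\partial_lO)\circ\Phi$. Hence
$$\Big|\int(\partial_lO)\circ\Phi\;w_2\,d\xi\Big|\le\|O\|_\infty\|{\rm div}(w_2X_l)\|_{L^1}\le C'\delta^{-2}\|O\|_\infty .$$
It follows that $\|\nu(\cdot+y)-\nu\|_{TV}\le C'(\delta^Q+|y|\delta^{-2})$. Take $\delta=|y|^{1/(Q+2)}$.

(b) Let $k=n/|n|$ and $\delta=|n|^{-1/4}$. In the integral containing $w_2$, integrate by parts along the vector field $G/|G|^2$. Each integration gains a factor $O(|n|^{-1}\delta^{-2})=O(|n|^{-1/2})$. After finitely many steps this integral is $O(|n|^{-Q/4})$, and so is the one containing $w_1$. ∎

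**Proof of Lemma 5.** This is the Riesz product argument of [Z, Ch. VI, §6]. Write $T=\sum_\omega c_\omega\cos(\omega s+\phi_\omega)$ with $c_\omega\ge0$, so that $\sum c_\omega$ is comparable to $\sum|S_n|$. The frequencies are $2\pi|m_l\cdot e^+|\lambda^{-n-1}$, $l=1,2$. By the choice of $m_1,m_2$ they are distinct, and consecutive ones have ratio at least some $q>1$.

Choose $L$ with $q^L\ge3$ and $(q^L-1)^{-1}<1-q^{-1}$. Split the frequencies into $L$ classes by taking every $L$-th one. For a finite subset $I$ of a class, put
$$P(s)=\prod_{\omega\in I}\big(1+\cos(\omega s+\phi_\omega)\big)\ge0 .$$
A signed sum of elements of $I$ with largest term $\omega$ has modulus in $(\omega/q,q\omega)$. The modulus equals $\omega$ only if the sum has one term. So $P$ has mean value $1$ on $\mathbb R$, and $TP$ has mean value $\frac12\sum_Ic_\omega$. It follows that $\sup T\ge\sum_\omega c_\omega/(2L)$. Since $T$ has mean zero, $\inf T\le0$. ∎
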